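\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cancel}{\mathrm{Cancel}}

\begin{document}

\title{Two-cell tiles for random groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mackay and Przytycki that a
random group at density $<\frac{5}{24}$ acts nontrivially on a CAT(0)
cube complex. It uses only single $2$--cells and disjoint pairs of
$2$--cells as tiles, and it replaces the analysis of disc diagrams by
one count with chains modulo $2$. The same proof covers Montee's range
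of densities $<\frac{3}{14}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a set of $m\geq 2$ letters and let $0<d<1$. In the
\emph{Gromov density model} \cite{Gro} one draws
$\lfloor(2m-1)^{dl}\rfloor$ independent, uniformly distributed,
cyclically reduced words of length $l$ in $S\cup S^{-1}$. These are the
relators of a \emph{random group} $G=\langle S\,|\,R\rangle$ \emph{at
density $d$}. An event holds \emph{with overwhelming probability}
(\emph{w.o.p.}) if its probability goes to $1$ as $l\to\infty$. We write
$X$ for the Cayley complex of $G$. As in \cite{MP}, we take $l$ even.
Odd $l$ is treated in Remark~\ref{rem:odd}.

Ollivier and Wise \cite{OW} joined antipodal edge midpoints in the
$2$--cells of $X$, and showed that for $d<\frac15$ the resulting
\emph{hypergraphs} are embedded trees. This gives a nontrivial action of
$G$ on a CAT(0) cube complex. Above $\frac15$ these hypergraphs cross
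themselves. Mackay and Przytycki \cite{MP} reached $d<\frac5{24}$ by
bending them inside inductively built, possibly overlapping
\emph{tiles} of up to four $2$--cells. Montee \cite{Mon} reached
$d<\frac3{14}$ with larger tiles. We give a simpler proof of both
results.

\begin{thm}\label{thm:main}
Let $d<\frac3{14}$, for instance $d<\frac5{24}$. Then w.o.p.\ a random
group at density $d$ acts with unbounded orbits on a $\mathrm{CAT(0)}$
cube complex, and it does not have Kazhdan's property $\mathrm{(T)}$.
\end{thm}

The action is moreover cocompact, see Remark~\ref{rem:cocompact}. The
only result about random groups that we quote is
Theorem~\ref{thm:ollivier}, due to Gromov and Ollivier.

Oppenheim \cite{Opp} has proved property (T) for $d>\frac14$. Ashcroft's
preprint \cite{Ash} treats all $d<\frac14$ by another method. It passes
to the quotient of $G$ by the halves of the relators, proves that this
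presentation is aspherical, and builds walls in a homology cover of its
Cayley graph. We need no auxiliary group or cover, and we do not reach
$\frac14$. Nothing below depends on \cite{Ash}. (We could not verify one
step there. In showing that preimages of relator loops separate the
cover, a loop avoiding a $2$--cell is taken to have coefficient zero on
that $2$--cell, which is not automatic.)

\medskip

\noindent\textbf{Strategy outline.} The idea of grouping $2$--cells into
tiles, of bending hypergraphs by reflections at the two ends of a long
overlap, and of estimating cancellation tile by tile, is from \cite{MP}.
We make three changes.

First, we bend only at overlaps longer than $\frac5{14}l$, rather than
$\frac14l$. A $2$--cell has at most one such overlap. So the tiles are
single $2$--cells and disjoint pairs, and no induction is needed.

Second, we fill loops by chains modulo $2$ rather than by disc diagrams.
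Suppose that a hypergraph leaves a tile $T_0$ and returns to it. Passing
on the appropriate side of each traversed $2$--cell, we get a loop whose
filling contains all of these $2$--cells. This immediately bounds the
size of the filling. We then estimate its cancellation twice, with and
without $T_0$, as Ollivier does with a distinguished face in his proof
of Greendlinger's lemma \cite{O-iso}. The sum of the two estimates
leaves room for at most two single $2$--cells besides $T_0$, and their
overlap is too short to let the hypergraph return.

Third, we show that the action is nontrivial using only that $G$ is not
virtually free and that each edge crosses exactly one wall.

\medskip

\noindent\textbf{Organisation.} Section~\ref{sec:iso} contains the
isoperimetric estimates and Section~\ref{sec:tiles} the construction. In
Section~\ref{sec:walls} we prove that hypergraphs are embedded trees,
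and in Section~\ref{sec:action} we deduce Theorem~\ref{thm:main}.

\section{Isoperimetric inequalities}\label{sec:iso}

Fix $\rho$ with $d<\rho<\frac3{14}$, and put
$$\varepsilon=\tfrac3{14}-\rho,\qquad K=\tfrac2\varepsilon+2,\qquad
u=\tfrac1{14}l.$$
Throughout, $l$ is large and all statements about $X$ hold w.o.p.

\begin{thm}[{\cite{Gro,O-hyp} and \cite[Thm 2]{O-iso}}]\label{thm:ollivier}
Let $d<\rho<\frac12$. Then w.o.p.\ $X$ is contractible, $G$ is
torsion-free and hyperbolic, and every reduced van Kampen diagram $D$
with $|D|$ faces has boundary length at least $(1-2\rho)l|D|$.
\end{thm}

All chains have coefficients in $\Z/2$. Thus a $2$--chain $Y$ is a
finite set of $2$--cells, and $|Y|$ is their number. We use the same
letter for the union of these closed $2$--cells. For a $1$--chain or a
graph $z$, we write $|z|$ for its total length. Since $X$ is
contractible and $2$--dimensional, each $1$--cycle is the boundary of a
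unique $2$--chain, called its \emph{filling}.

\begin{lem}\label{lem:chain}
Every $2$--chain $Y$ satisfies $|\partial Y|\geq(1-2\rho)l|Y|$.
\end{lem}

\begin{proof}
Split $\partial Y$ into edge-disjoint embedded closed paths, and choose
a reduced diagram for each of them. The faces of these diagrams add up
to a filling of $\partial Y$, hence to $Y$. So there are at least $|Y|$
faces in total, and Theorem~\ref{thm:ollivier} applies.
\end{proof}

The following facts are in \cite{OW}. We derive them from
Lemma~\ref{lem:chain}.

\begin{cor}\label{cor:cells}
Boundary paths of $2$--cells are embedded, and nonzero $1$--cycles have
length $\geq l$. If distinct $2$--cells $C,C'$ meet, then $C\cap C'$ is
a path of length $<6u$.
\end{cor}

\begin{proof}
We have $(1-2\rho)l>8u$, so nonzero cycles are longer than $\frac12l$. A
non-embedded boundary path would contain an embedded cycle of length
$\leq\frac12l$, so boundary paths embed. A nonzero cycle now either is
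the boundary of one $2$--cell or has length $>16u>l$. For
$\partial C+\partial C'$ this gives $2l-2|C\cap C'|>16u$, that is,
$|C\cap C'|<6u$.

Join two vertices of $C\cap C'$ by shortest arcs
$\alpha\subset\partial C$ and $\alpha'\subset\partial C'$. If
$\alpha\neq\alpha'$, then $\alpha+\alpha'$ is a nonzero cycle of length
$\leq l$. So it is the boundary of a $2$--cell, which shares
$\frac12l=7u$ edges with each of $C,C'$ and thus equals both. This is
absurd, so $C\cap C'$ is connected.
\end{proof}

The \emph{cancellation} of a $2$--chain $Y$ is
$\Cancel(Y)=\sum_e(\deg(e)-1)$, where $e$ runs over the edges of $Y$ and
$\deg(e)$ is the number of $2$--cells of $Y$ containing $e$. The next
estimate is a special case of Odrzyg\'o\'zd\'z's non-planar inequality
\cite{Od}, see also \cite{Tsai}. For completeness we include the
standard counting argument, which goes back to \cite{O-hyp}.

\begin{prop}\label{prop:cancel}
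Every $2$--chain $Y$ with $1\leq|Y|\leq K$ satisfies
$$\Cancel(Y)\leq\rho l|Y|<3u|Y|.$$
\end{prop}

\begin{proof}
Suppose that $\Cancel(Y)>\rho l|Y|$. List the relators occurring in $Y$
as $r_1,r_2,\ldots$, with multiplicities $n_1\geq n_2\geq\cdots$. An
occurrence of an edge in a $2$--cell has \emph{type} $(i,p)$ if it reads
the $p$th letter of $r_i$. Distinct occurrences of one edge have
distinct types, since an edge and a type determine the $2$--cell. Call a
type \emph{forced} if some edge occurs in $Y$ both with this type and
with a lexicographically smaller one. Let $\kappa_i$ be the number of
forced types $(i,p)$. Then $\sum n_i\kappa_i\geq\Cancel(Y)>\rho l\sum
n_i$. By Abel summation there is $j$ with
$\kappa_1+\dots+\kappa_j>\rho lj$.

The \emph{pattern} of $Y$ records the index $i$ of each $2$--cell and,
for each two $2$--cells, the position and direction of their common path
in both. By Corollary~\ref{cor:cells} there are only polynomially many
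patterns in $l$. A pattern determines the forced types, and prescribes
each forced letter in terms of an earlier letter. In a uniform reduced
word, each letter takes a given value with conditional probability
$\leq\frac1{2m-1}$, and the word is cyclically reduced with probability
$\geq\frac12$. Summing over the choices of $r_1,\ldots,r_j$ in $R$, we
see that a given offending pattern occurs with probability at most
$2^j(2m-1)^{dlj-\rho lj}$. This is exponentially small in $l$.
\end{proof}

\section{Tiles and tile-walls}\label{sec:tiles}

\begin{defin}
Distinct $2$--cells $C,C'$ are \emph{partners} if $|C\cap C'|>5u$. A
\emph{tile} is a pair of partners or a single $2$--cell without a
partner.
\end{defin}

A $2$--cell with two partners would give three $2$--cells with
cancellation $>10u$, against Proposition~\ref{prop:cancel}. So each
$2$--cell belongs to exactly one tile. Every tile $T$ satisfies
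\begin{equation}\label{eq:tile}
\Cancel(T)\geq 3u(|T|-1).
\end{equation}
The stabiliser of a tile in $G$ is finite, hence trivial. We can
therefore carry out the next construction in one tile of each orbit, and
extend it equivariantly.

\begin{constr}\label{constr}
We match the edge midpoints of each $2$--cell in pairs, and join each
pair by a \emph{chord} in that $2$--cell. In a tile with one $2$--cell
we match antipodal midpoints.

Let $T=C\cup C'$ be a pair of partners, let $A=C\cap C'$, and let
$a=|A|=\Cancel(T)$. Thus $5u<a<6u$. Parametrise $\partial C$ and
$\partial C'$ by $\R/l\Z$, so that the two parametrisations agree on
$A=[0,a]$. Put $b=\lceil u\rceil$. Let $\sigma$ be the involution of the
edge midpoints of $C'$ that reverses each of the intervals $[0,b]$ and
$[a-b,a]$ and fixes all other midpoints. The chords of $C$ are the pairs
$\{t,t+\frac12l\}$, and the chords of $C'$ are the pairs
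$\{\sigma(t),\sigma(t+\frac12l)\}$.
\end{constr}

Each chord cuts the boundary of its $2$--cell into two arcs, with
lengths between $\frac12l-b$ and $\frac12l+b$.

Let $\Gamma$ be the graph whose vertices are the edge midpoints of $X$
and whose edges are the chords. Its components are the
\emph{hypergraphs}. A \emph{tile-wall} of $T$ is a component of the
subgraph formed by the chords of the $2$--cells of $T$. Since
$a<\frac12l$, no chord of $T=C\cup C'$ has both ends in $A$. Hence a
tile-wall is either one chord, or a path of two chords running from
$t+\frac12l\in\partial C$ through $t\in A$ to
$\sigma(t)+\frac12l\in\partial C'$.

\begin{lem}\label{lem:far}
Let $x\neq y$ be vertices of a tile-wall of $T$. Their distance in
$T^{(1)}$ is $7u$ if $|T|=1$, and is at least $15u-2\,\Cancel(T)$ if
$|T|=2$.
\end{lem}

\begin{proof}
The first case is clear. In the second, $T^{(1)}$ consists of three arcs
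of lengths $a,l-a,l-a$ with common endpoints. If $x,y$ are the ends of a
chord, then their distance is at least $\frac12l-b\geq5u>15u-2a$.
Otherwise we can assume $x=t+\frac12l\in\partial C$ and
$y=\sigma(t)+\frac12l\in\partial C'$ with $t\in A$. The four embedded
paths from $x$ to $y$ have lengths
$$l-(t+\sigma(t)),\qquad l-2a+(t+\sigma(t)),\qquad l\pm(t-\sigma(t)).$$
By construction $b\leq t+\sigma(t)\leq2a-b$ and $|t-\sigma(t)|\leq b$.
So each length is at least $l-2a+b\geq15u-2a$.
\end{proof}

\section{Walls}\label{sec:walls}

Paths in $X^{(1)}$ may now end at edge midpoints, so we form $1$--chains
out of half-edges, each of length $\frac12$. This creates no new cycles.

\begin{lem}\label{lem:fill}
Let $\gamma$ be a path in $\Gamma$ whose chords lie in distinct
$2$--cells, and let $\beta$ be a path in $X^{(1)}$ joining its
endpoints. For each $2$--cell $C$ traversed by $\gamma$, one can choose
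an arc $\alpha_C\subset\partial C$ joining the ends of the chord of
$\gamma$ in $C$, so that the filling $Y$ of $\beta+\sum\alpha_C$
contains all these $2$--cells. Moreover, $\varepsilon l|Y|\leq|\beta|$.
\end{lem}

\begin{proof}
Start with any arcs. Replacing $\alpha_C$ by the complementary arc adds
$C$ to the filling, so do this for each $C$ that is missing. There are
then at most $|Y|$ arcs, and Lemma~\ref{lem:chain} gives
$$(1-2\rho)l|Y|\leq|\beta|+(\tfrac12l+b)|Y|.$$
Finally, $(1-2\rho)l-\frac12l-b\geq2\varepsilon l-1\geq\varepsilon l$.
\end{proof}

\begin{prop}\label{prop:main}
There is no nontrivial immersed path $\gamma$ in $\Gamma$ that has both
endpoints in a tile $T_0$ and traverses no $2$--cell of $T_0$.
\end{prop}

\begin{proof}
Choose such $\gamma$ and $T_0$ with $\gamma$ shortest. Cut $\gamma$ into
maximal subpaths $\gamma_1,\ldots,\gamma_n$, each lying in a tile-wall
of a tile $T_i$. The tiles $T_0,\ldots,T_n$ are distinct, since the part
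of $\gamma$ between two successive visits to one tile would be a shorter
example. So the chords of $\gamma$ lie in distinct $2$--cells. Join the
endpoints of $\gamma$ by a path $\beta$ in $T_0^{(1)}$ of length
$\leq l$, and take $\alpha_C$ and $Y$ from Lemma~\ref{lem:fill}. Let
$Z'$ be the union of the tiles other than $T_0$ that share a $2$--cell
with $Y$, and let $Z=Z'\cup T_0$. Since $|Y|\leq\frac1\varepsilon$, we
have $|Z|\leq K$.

We distribute the identity $\beta+\sum\alpha_C+\partial Y=0$ among the
tiles. For a tile $T$ of $Z$, let $P_T$ be the sum of the $\alpha_C$ and
the $\partial C$ in this identity that come from $2$--cells $C$ of $T$,
together with $\beta$ if $T=T_0$. Then $P_T$ is a $1$--chain in $T$, and
\begin{equation}\label{eq:zero}
\sum_{T\subset Z}P_T=0.
\end{equation}
For $T\subset Z'$ put $w(T)=|P_T|+2\,\Cancel(T)-6u|T|$. If $T=T_i$, then
$P_T$ contains a path joining the endpoints of $\gamma_i$, so
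Lemma~\ref{lem:far} gives
\begin{equation}\label{eq:weights}
w(T_i)\geq u\ \text{ if }|T_i|=1,\qquad w(T_i)\geq3u\ \text{ if }|T_i|=2.
\end{equation}
For any other tile $T$ of $Z'$, the chain $P_T$ is a nonzero cycle. Then
$|P_T|\geq14u$, and \eqref{eq:tile} gives $w(T)\geq8u$.

We claim that $\sum_{T\subset Z'}w(T)<3u$. For a half-edge $e$ of $Z'$,
let $\nu(e)$ be the number of tiles of $Z'$ containing it. Then
\begin{align*}
2\,\Cancel(Z')&=\sum_{T\subset Z'}2\,\Cancel(T)+\sum_e(\nu(e)-1),\\
\Cancel(Z)&=\Cancel(Z')+\Cancel(T_0)+|T_0\cap Z'|.
\end{align*}
Suppose that $e$ lies in exactly $j$ of the chains $P_T$ with
$T\subset Z'$. If $j=1$, then $e\subset T_0$ by \eqref{eq:zero}. If
$j\geq2$, then $\frac12j\leq\nu(e)-1$. Therefore
$$\sum_{T\subset Z'}|P_T|\leq|T_0\cap Z'|+\sum_e(\nu(e)-1).$$
Combining these three formulas, we obtain
$$\Cancel(T_0)+\sum_{T\subset Z'}\big(|P_T|+2\,\Cancel(T)\big)
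\leq\Cancel(Z)+\Cancel(Z').$$
By Proposition~\ref{prop:cancel}, the right side is less than
$3u|T_0|+6u|Z'|$. With \eqref{eq:tile} for $T_0$, this proves the claim.

By the claim and the lower bounds on $w$, the set $Z'$ consists of
$n\leq2$ single $2$--cells $T_1,\ldots,T_n$. Let $P$ be the union of
$P_{T_1},\ldots,P_{T_n}$. If $n=1$, then $|P|\geq7u$. If $n=2$, then
$T_1,T_2$ are not partners, so $|P|\geq7u+7u-5u=9u$. In both cases
$|P|\geq3u(n+1)$. By \eqref{eq:zero}, each half-edge of $P$ lies in at
least two tiles of $Z$. Hence
$$\Cancel(Z)\geq\Cancel(T_0)+|P|\geq3u(|T_0|-1)+3u(n+1)=3u|Z|,$$
contrary to Proposition~\ref{prop:cancel}.
\end{proof}

\begin{cor}\label{cor:trees}
Each hypergraph is a tree with at most one chord in each $2$--cell. Its
stabiliser $H$ has infinite index in $G$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:main}, an immersed path in $\Gamma$ never comes
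back to a tile that it has left. While it stays in a tile, it follows a
tile-wall. So it traverses each $2$--cell at most once, which gives the
first assertion.

The stabilisers in $H$ of vertices and chords are finite, hence trivial.
So $H$ acts freely on a tree, and is free. If $H$ had finite index, then
$X/H$ would be a finite aspherical $2$--complex with more $2$--cells
than edges. This would give $H_2(H;\Z/2)\neq0$, which is impossible for
a free group.
\end{proof}

\section{The action}\label{sec:action}

We use two standard facts. The first is Sageev's construction \cite{S},
in the form given in \cite{CN,Nica}. Suppose that $G$ acts on a set $V$
and preserves a family of partitions of $V$ into two \emph{halfspaces},
called \emph{walls}. Suppose that the number $\#(v,v')$ of walls
separating any $v,v'\in V$ is finite. Then $G$ acts on a CAT(0) cube
complex, and there is an equivariant map from $V$ to its vertex set that
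turns $\#$ into the combinatorial distance. The second fact is that an
affine isometric action on a real Hilbert space has a fixed point if its
orbits are bounded, or if the group has property (T)
\cite[Prop 2.2.9 and Thm 2.12.4]{BHV}. The Hilbert space below is the
usual one associated with a family of walls, compare \cite{NR}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The edges of $X$ met by a given hypergraph form a cocycle modulo $2$.
Since $X$ is simply connected, they are exactly the edges joining the
two parts of a unique partition of $V=X^{(0)}$. We take these partitions
as walls. Adjacent vertices are separated by exactly one wall, so $\#$
is finite. It remains to show that $\#$ is unbounded and that $G$ does
not have property (T).

Let $\mathcal H$ be the set of halfspaces. For $v\in V$, let
$\chi_v\colon\mathcal H\to\{0,1\}$ be the indicator function of the
halfspaces containing $v$. Then $\|\chi_v-\chi_{v'}\|^2=2\#(v,v')$. So
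the affine Hilbert space $E=\chi_v+\ell^2(\mathcal H)$ does not depend
on $v$. The group $G$ acts on $E$ by permuting coordinates, with
$g\chi_v=\chi_{gv}$. By the second fact, it suffices to show that $G$
has no fixed point in $E$.

Suppose that $f\in E$ is fixed, and let $\{U,U^*\}$ be a wall. Its orbit
is infinite by Corollary~\ref{cor:trees}. Since $f$ is constant on
orbits and $f-\chi_v\in\ell^2(\mathcal H)$, the pair $(f(U),f(U^*))$ is
a limit of pairs $(\chi_v(gU),\chi_v(gU^*))$. Hence it equals $(0,1)$ or
$(1,0)$. For adjacent vertices $v,v'$, the functions $\chi_v,\chi_{v'}$
differ only on the two halfspaces of one wall, and so
$$\|f-\chi_v\|^2-\|f-\chi_{v'}\|^2=\pm2.$$
But $G$ fixes $f$ and is transitive on $V$, so the left side is zero.
This contradiction proves the theorem.
\end{proof}

\begin{rem}\label{rem:cocompact}
Apply Lemma~\ref{lem:fill} with $\beta$ geodesic. It shows that vertices
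at distance $j$ in a hypergraph are at distance $\geq\varepsilon lj$ in
$X^{(1)}$. There are finitely many orbits of chords, so hypergraph
stabilisers act cocompactly on their hypergraphs and are quasi-convex in
the hyperbolic group $G$. By \cite[Thm 3.1]{S2}, see also \cite{HW}, the
cube complex is then cocompact, and in particular finite-dimensional.
\end{rem}

\begin{rem}\label{rem:odd}
If $l$ is odd, we subdivide each edge into two, keep the metric, and
draw the chords between midpoints of the new edges. Only the last
sentences of the proof of Theorem~\ref{thm:main} are affected, since $G$
is now transitive only on the old vertices.

Given a fixed point $f$, direct each new edge towards the halfspace of
its wall on which $f=1$. By the last displayed formula, the two halves
of each old edge get opposite directions. There are $2^m$ such
$G$--invariant ways of directing the new edges. The one given by $f$ is
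\emph{compatible} with every chord: the edges at the two ends of the
chord point in opposite directions around its $2$--cell.

We rule this out in advance. Reserve a different orbit of tiles for each
of the $2^m$ ways. If that way is compatible with all chords of its
reserved tile, choose an old edge lying in just one $2$--cell of the
tile, and equivariantly exchange the two chord ends on that edge. This
destroys compatibility. It changes arc lengths, and the distances in
Lemma~\ref{lem:far}, by at most $1$. Such errors are absorbed by the
margins of size $\varepsilon l$ in Proposition~\ref{prop:cancel} and in
the last line of the proof of Lemma~\ref{lem:fill}.
\end{rem}

\end{document}
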